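# Smooth or rough: the solution map of gas dynamics and of all symmetrizable hyperbolic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keyfitz and Tığlay showed that the solution map of two-dimensional periodic gas dynamics is not uniformly continuous in $H^s$, $s>2$, using perturbations of a constant state. We determine exactly when and where uniform continuity fails, for every symmetrizable system $\partial_tu+\sum_j A_j(u)\partial_ju=f(u)$ on $\mathbb T^d$ or $\mathbb R^d$ and every $s>d/2+1$. If the characteristic speeds do not depend on the state near the range of a solution, then the solution map is $C^\infty$ near its datum. Otherwise the map is not uniformly continuous on any neighbourhood of the datum, it is not differentiable there, and its optimal Hölder exponent into $H^\sigma$, $s-1<\sigma<s$, is $s-\sigma$. No assumption is made on the multiplicities of the speeds. For gas dynamics the second alternative holds in every dimension, at every datum, and at each fixed nonzero time of the lifespan.

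## 1. Introduction

### 1.1 Setting

Let $X=\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ or $X=\mathbb R^d$, with $d\ge1$, and fix a real number $s>d/2+1$. Consider

$$\partial_tu+\sum_{j=1}^dA_j(u)\partial_ju=f(u),\qquad u(0)=u_0. \tag{1.1}$$

The real $N\times N$ matrices $A_j$ and the vector $f$ are smooth on an open set $G\subset\mathbb R^N$. We assume that the system is *symmetrizable*: there is a smooth positive definite symmetric matrix $S(q)$, $q\in G$, such that every $S(q)A_j(q)$ is symmetric. If $X=\mathbb R^d$, we subtract the state at infinity and assume $0\in G$ and $f(0)=0$.

Write $\|g\|_\sigma=\|(1-\Delta)^{\sigma/2}g\|_{L^2}$ and $H^\infty=\bigcap_kH^k$. Let $B(u_0,r)$ be the open ball in $H^s$. Let $\mathcal O$ be the open set of $g\in H^s$ with $\overline{g(X)}\subset G$.

Throughout, $I$ is a compact interval of positive length containing $0$. Let $\mathcal D_I$ be the set of data with a solution in $C(I;\mathcal O)$, and let
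$$\Phi_I:\mathcal D_I\to C(I;H^s)$$
be the solution map. Let $\Phi_t:u_0\mapsto u(t)$ be the time-$t$ map. Its domain $\mathcal D_t$ consists of the data whose solutions exist up to time $t$. For a function of $(t,x)$, the norm $\|\cdot\|_\sigma$ includes the supremum over time.

The main example is ideal gas dynamics, with $\gamma>1$, density $\rho>0$, velocity $\mathbf u$, and $h>0$ the ratio of pressure to density:

$$\begin{aligned}
\rho_t+\mathbf u\cdot\nabla\rho+\rho\operatorname{div}\mathbf u&=0,\\
\mathbf u_t+\mathbf u\cdot\nabla\mathbf u+\nabla h+(h/\rho)\nabla\rho&=0,\\
h_t+\mathbf u\cdot\nabla h+(\gamma-1)h\operatorname{div}\mathbf u&=0.
\end{aligned}\tag{1.2}$$

### 1.2 Previous results

Kato [12] proved continuous dependence for symmetric hyperbolic systems. He showed with Burgers' equation that the dependence need not be Hölder.

For (1.2) with $d=2$ and $s>2$, failure of uniform continuity was proved by Keyfitz and Tığlay [13] on $\mathbb T^2$ and by Holmes, Keyfitz and Tığlay [9] on $\mathbb R^2$. These are the strongest results we know of for (1.2). They are phrased for bounded sets, but the sequences that prove them converge weakly to a constant state. They therefore give no information on a small ball around a nonconstant datum.

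More is known for some other equations.

- For incompressible Euler, Himonas and Misiołek [8] proved nonuniform dependence. Inci [10] proved that the time-$t$ map is nowhere locally uniformly continuous and nowhere differentiable. Bourgain and Li [2] gave an approach by Galilean boosts. Besov space versions are in [18, 11].
- Rimah Said [19] treated a class of transport-dispersive equations and water waves, including failure of $C^1$ dependence into weaker norms.
- Hao and Yang [7] proved failure of uniform continuity on every open set of a local data neighbourhood for free-boundary incompressible MHD.

We are not aware of a previous necessary and sufficient condition for the class (1.1).

### 1.3 New results

Put $A(q,\xi)=\sum_j\xi_jA_j(q)$ and $p_q(\tau,\xi)=\det(\tau-A(q,\xi))$. Define the relatively closed set

$$\Sigma=\{q\in G:\ \text{the map } q'\mapsto p_{q'}\text{ is not constant on any neighbourhood of }q\}.$$

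Thus $\Sigma$ is the set of states near which the characteristic speeds depend on the state. If $G$ is connected and the $A_j$ are analytic, then $\Sigma=\emptyset$ or $\Sigma=G$.

**Definition.** Let $F$ be $\Phi_I$ or $\Phi_t$. We call $F$ *rough at $u_0$* if there is $c>0$ with the following property. For every sufficiently small $r>0$ there are $w\in H^\infty$ and, for $n$ in an infinite set of positive integers, data
$$a_n,\ b_n\in H^\infty\cap B(u_0,r),\qquad b_n-a_n=w/n,$$
such that
$$\|F(b_n)-F(a_n)\|_s\ge cr,\qquad \liminf_n\, n^{s-\sigma}\|F(b_n)-F(a_n)\|_\sigma>0\quad(s-1<\sigma<s).\tag{1.3}$$

Roughness at $u_0$ has three consequences.

- **(R1)** $F$ is not uniformly continuous on any neighbourhood of $u_0$.
- **(R2)** $F$ is not Fréchet differentiable at $u_0$.
- **(R3)** For $s-1<\sigma<s$, the optimal Hölder exponent of $F$, from any small neighbourhood of $u_0$ in $H^s$ into the $H^\sigma$ norm, is exactly $s-\sigma$.

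Statement (R1) and the failure of exponents above $s-\sigma$ are immediate from (1.3). They hold even if the distance between smooth data is measured in an arbitrarily strong norm $H^k$. The exponent $s-\sigma$ is attained by the classical estimate (2.2) below. For (R2) we argue as in [10]: differentiability would give $\|F(b)-F(a)\|_s\le C\|b-a\|_s+o(r)$ on $B(u_0,r)$, contradicting (1.3).

**Theorem 1 (dichotomy).** *Let $u_0\in\mathcal D_I$ and $u=\Phi_I(u_0)$, and let $K$ be the closure of $u(I\times X)$.*

*(a) If $K\cap\Sigma=\emptyset$, then $\Phi_I$ is a $C^\infty$ map from a neighbourhood of $u_0$ in $H^s$ to $C(I;H^s)$.*

*(b) If $K\cap\Sigma\ne\emptyset$, then $\Phi_I$ is rough at $u_0$.*

*In particular, uniform continuity near $u_0$, differentiability at $u_0$, and smoothness near $u_0$ are each equivalent to $K\cap\Sigma=\emptyset$.*

**Theorem 2 (fixed times).** *Assume $\Sigma=G$. Call a time $t\ne0$ exceptional if $\Phi_t$ fails to be rough at some point of $\mathcal D_t$.*

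*(a) There are at most countably many exceptional times.*

*(b) There are none if $X=\mathbb R^d$ and $f=0$.*

*(c) There are none if $X=\mathbb T^d$ and the system is Galilean invariant, in the sense that for some $\mathbf e\in\mathbb R^N$ and all $\varepsilon\in\mathbb R$,*
$$G+\varepsilon\mathbf e=G,\qquad A(q+\varepsilon\mathbf e,\xi)=A(q,\xi)+\varepsilon\xi_1\mathrm{Id},\qquad f(q+\varepsilon\mathbf e)=f(q).$$

*(d) There is a system with $\Sigma=G$ that has infinitely many exceptional times.*

**Corollary 3 (gas dynamics).** *Let $d\ge1$ and $s>d/2+1$. Consider (1.2) on $\mathbb T^d$, or on $\mathbb R^d$ with a constant state with $\rho,h>0$ at infinity. For every datum $u_0\in\mathcal O$ and every $t\neq0$ in its lifespan, $\Phi_t$ is rough at $u_0$. Hence (R1)–(R3) hold there.*

The case $d=2$ contains the main theorems of [13] and [9].

Theorem 1(a) covers systems that no change of the unknown makes semilinear. For example, take $d=2$, $q\in\mathbb C^3=\mathbb R^6$, $\vartheta=\operatorname{Re}q_1$, and the Hermitian matrices
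$$A_1=\begin{pmatrix}1&0&0\\0&0&0\\0&0&-1\end{pmatrix},\qquad A_2=\begin{pmatrix}0&\cos\vartheta&i\sqrt2\sin\vartheta\\ \cos\vartheta&0&\cos\vartheta\\ -i\sqrt2\sin\vartheta&\cos\vartheta&0\end{pmatrix}.$$
The speeds are $0$ and $\pm(\xi_1^2+2\xi_2^2)^{1/2}$, so $\Sigma=\emptyset$. A change of unknown conjugates $A_1$ and $A_2$ simultaneously. It cannot make both constant, because $\operatorname{tr}(A_1A_2A_1A_2)=-4\sin^2\vartheta$.

**Methods and credit.** Theorem 1(a) rests on an algebraic identity (Lemma 4). This identity turns E. E. Levi's method of frozen coefficients into a semilinear system for $u$ and its first derivatives. The $C^\infty$ well-posedness of *linear* systems with a constant characteristic polynomial was studied by Wakabayashi [21].

The negative results use the interaction of a low and a high frequency, as in [14, 8, 13], and Lax's geometric optics [15]. We apply these to the linearized flow around an arbitrary smooth solution and compare two nearby times (Proposition 9). The idea in Theorem 2(c), prescribing the oscillation at the final time and then applying a boost, is taken from [7], which builds on [2].

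## 2. Standard facts

We use the following classical results. See [12, 16, 20, 1] for the general theory, [3, 5] for continuous dependence, and [6, 17] for weak solutions of linear systems.

**(F1) Well-posedness.** Each $u_0\in\mathcal O$ has a unique maximal solution $u\in C(J;\mathcal O)\cap C^1(J;H^{s-1})$, where $J\ni0$ is an open interval. The set $\mathcal D_I$ is open and $\Phi_I$ is continuous. (The usual short-time statement extends to $I$ by finitely many iterations along the compact trajectory.) In particular, $\Phi_t:\mathcal D_t\to\mathcal D_{-t}$ is a homeomorphism of open sets, with inverse $\Phi_{-t}$.

**(F2) Continuation.** A solution continues as long as it stays in a compact subset of $G$ and its gradient stays bounded. Hence, for $k\geq s$, $\Phi_I$ maps $\mathcal D_I\cap H^k$ continuously into $C(I;H^k)$.

**(F3) Energy estimate.** Put $L_u=\partial_t+\sum_jA_j(u)\partial_j$. Suppose $u\in C^1(I\times X)$ takes values in a compact subset of $G$ and has bounded first derivatives. If $z\in C(I;L^2)$, and $L_uz\in C(I;L^2)$ in the sense of distributions, then
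$$\|z(t)\|_0\le C\Big(\|z(t')\|_0+\Big|\int_{t'}^t\|L_uz(\tau)\|_0\,d\tau\Big|\Big),\qquad t,t'\in I.$$
Here $C$ depends only on $I$, the compact set and the derivative bound.

**(F4) Composition and interpolation.** For $\sigma>d/2$, $H^\sigma$ is an algebra. Composition with a smooth function (vanishing at $0$ if $X=\mathbb R^d$) is a $C^\infty$ map on $C(I;H^\sigma)$. It is defined on the open set of functions whose range has closure in the domain of that function. Also,
$$\|g\|_{(1-\theta)\sigma_0+\theta\sigma_1}\le\|g\|_{\sigma_0}^{1-\theta}\|g\|_{\sigma_1}^\theta,\qquad0\le\theta\le1.\tag{2.1}$$

Call an open set $\mathcal B\subset\mathcal D_I$ *controlled on $I$* if its solutions are bounded in $C(I;H^s)$ and take values in one compact subset of $G$. By (F1), each point of $\mathcal D_I$ has a controlled neighbourhood.

**(F5) Difference estimate.** On a controlled set, $\|\Phi_I(a)-\Phi_I(b)\|_{s-1}\le C\|a-b\|_{s-1}$. By (2.1), it follows that
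$$\|\Phi_I(a)-\Phi_I(b)\|_\sigma\le C\|a-b\|_{s-1}^{s-\sigma},\qquad s-1\le\sigma<s.\tag{2.2}$$
This is used only for the positive half of (R3).

## 3. Constant speeds: proof of Theorem 1(a)

The set $K$ is compact and connected. Let $\Omega$ be the component of the open set $G\setminus\Sigma$ that contains it. Then $p_q$ is independent of $q\in\Omega$.

**Lemma 4.** *There are states $q_1,\dots,q_M\in\Omega$ and scalar functions $c_1,\dots,c_M\in C^\infty(\Omega;\mathbb R)$ such that*
$$e^{-itA(q,\xi)}=\sum_{\alpha=1}^Mc_\alpha(q)\,e^{-itA(q_\alpha,\xi)}\qquad(q\in\Omega,\ t\in\mathbb R,\ \xi\in\mathbb R^d).\tag{3.1}$$
*In particular, $\sum_\alpha c_\alpha=1$.*

*Proof.* The tuple $\mathbf A(q)=(A(q,\cdot)^k)_{0\le k\le N-1}$ lies in a fixed finite-dimensional real space of tuples of matrix polynomials in $\xi$. It depends smoothly on $q$. Choose $q_1,\dots,q_M$ so that the $\mathbf A(q_\alpha)$ form a basis of the span of $\mathbf A(\Omega)$. The coordinates $c_\alpha(q)$ of $\mathbf A(q)$ in this basis are smooth, and
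$$A(q,\xi)^k=\sum_\alpha c_\alpha(q)A(q_\alpha,\xi)^k\tag{3.2}$$
for $0\le k\le N-1$.

By Cayley–Hamilton,
$$A(q,\xi)^{k+N}=\sum_{l=0}^{N-1}\beta_l(\xi)A(q,\xi)^{k+l}\qquad(k\ge0),$$
and the scalars $\beta_l(\xi)$ do not depend on $q\in\Omega$. By induction, (3.2) holds for all $k\ge0$. Summing the exponential series gives (3.1). ∎

Let $W_\alpha(t)$ be the Fourier multiplier with symbol $e^{-itA(q_\alpha,\xi)}$. It is the solution group of a constant-coefficient symmetrizable system. Hence it is a strongly continuous bounded group on each $H^\sigma$, and it preserves real-valuedness.

In the next lemma and in Steps 1 and 2, $u$ is *any* solution on $I$ whose range has closure in $\Omega$. Define
$$R_\alpha=\big(c_\alpha'(u)\partial_tu\big)\mathrm{Id}+\sum_j\big(c_\alpha'(u)\partial_ju\big)A_j(u)\ \in C(I;H^{s-1}).$$

**Lemma 5.** *Let $g\in L^2$ and $\psi\in C(I;L^2)$, and put*
$$y_\alpha(t)=W_\alpha(t)g+\int_0^tW_\alpha(t-t')\psi(t')\,dt',\qquad y=\sum_\alpha c_\alpha(u)y_\alpha.$$
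*Then $y(0)=g$ and $L_uy=\psi+\sum_\alpha R_\alpha y_\alpha$.*

*Proof.* The initial value follows from $\sum_\alpha c_\alpha=1$.

Suppose first that $g\in H^\infty$ and $\psi\in C(I;H^\infty)$. For each constant state $q\in\Omega$, formula (3.1) shows that $\sum_\alpha c_\alpha(q)y_\alpha$ solves the constant-coefficient equation $L_qy=\psi$. That is,
$$\sum_\alpha c_\alpha(q)\Big(\partial_t+\sum_jA_j(q)\partial_j\Big)y_\alpha(t,x)=\psi(t,x)$$
for all $(q,t,x)$. Evaluating at $q=u(t,x)$ gives $\sum_\alpha c_\alpha(u)L_uy_\alpha=\psi$. The product rule now gives the claim.

The general case follows by approximation. Indeed, $u$ is $C^1$ with bounded derivatives, so $L_u$ is continuous from $C(I;L^2)$ to distributions. ∎

**Step 1: a representation of the gradient.** Differentiating (1.1) gives
$$L_u\partial_ku=F_k:=f'(u)\partial_ku-\sum_j\big(A_j'(u)\partial_ku\big)\partial_ju\ \in C(I;H^{s-1}).$$
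For $1\le k\le d$, consider the linear Volterra system
$$y_{\alpha k}(t)=W_\alpha(t)\partial_ku(0)+\int_0^tW_\alpha(t-t')\Big(F_k-\sum_\beta R_\beta y_{\beta k}\Big)(t')\,dt',\qquad1\le\alpha\le M.\tag{3.3}$$
Since $H^{s-1}$ is an algebra, it has a unique solution in $C(I;H^{s-1})$.

By Lemma 5, the function $\sum_\alpha c_\alpha(u)y_{\alpha k}$ solves $L_uy=F_k$ with initial value $\partial_ku(0)$. The uniqueness given by (F3) yields
$$\partial_ku=\sum_\alpha c_\alpha(u)y_{\alpha k}.\tag{3.4}$$

**Step 2: a semilinear system.** Put $Z=(u,(y_{\alpha k})_{\alpha,k})$. By (3.4) and (1.1), all first derivatives of $u$ are smooth pointwise functions of $Z$:
$$\partial_ku=P_k(Z):=\sum_\alpha c_\alpha(u)y_{\alpha k},\qquad\partial_tu=P_0(Z):=f(u)-\sum_jA_j(u)P_j(Z).$$
Substitute these expressions into $F_k$ and $R_\beta$. Then $F_k-\sum_\beta R_\beta y_{\beta k}$ becomes a smooth pointwise function $\Psi_k(Z)$.

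Together with $u(t)=u(0)+\int_0^tP_0(Z)\,dt'$, equation (3.3) now reads
$$Z(t)=\mathbf W(t)Z_0+\int_0^t\mathbf W(t-t')\mathcal N(Z(t'))\,dt'.\tag{3.5}$$
Here $\mathbf W$ acts as the identity on $u$ and as $W_\alpha$ on $y_{\alpha k}$, and
$$\mathcal N=(P_0,(\Psi_k)_{\alpha,k}),\qquad Z_0=\big(u(0),(\partial_ku(0))_{\alpha,k}\big).$$
The function $\mathcal N$ is smooth on $\Omega\times\mathbb R^{NMd}$ and does not depend on the particular solution. If $X=\mathbb R^d$, then $0\in K\subset\Omega$ and $\mathcal N(0)=0$.

**Step 3: smooth dependence.** By (F4), the difference of the two sides of (3.5) is a smooth function of $(Z_0,Z)$ on an open subset of $H^{s-1}\times C(I;H^{s-1})$. Its derivative in $Z$ is $\mathrm{Id}-\mathcal V$, where the Volterra operator $\mathcal V$ satisfies $\|\mathcal V^l\|\le C^l/l!$. This derivative is therefore invertible.

Apply the implicit function theorem at the solution of (3.5) built from $u_0$. For nearby $Z_0$ it gives a solution on $I$ that depends smoothly on $Z_0$. Solutions of (3.5) are unique, by Gronwall's inequality.

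If $v_0$ is close to $u_0$ in $H^s$, then by (F1) the solution $v=\Phi_I(v_0)$ exists and its range has closure in $\Omega$. By Steps 1 and 2, $v$ is the first component of the solution $Z$ of (3.5) with datum $(v_0,(\partial_kv_0)_{\alpha,k})$, and $\partial_kv=P_k(Z)$. This datum, as an element of $H^{s-1}$, is a bounded linear function of $v_0\in H^s$.

Hence $v_0\mapsto(v,\nabla v)$ is smooth from $H^s$ to $C(I;H^{s-1})$. Equivalently, $\Phi_I$ is smooth into $C(I;H^s)$. This proves Theorem 1(a). ∎

## 4. Reduction to the linearized flow

In Sections 4 and 5 we fix $I$ and a set $\mathcal B$ controlled on $I$.

**Convention.** A constant is *uniform* if it depends only on the system, $s$, $I$, $\mathcal B$ and a Sobolev index. The letters $C,C_k,c$ denote uniform constants. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$, and their constants may depend on all other choices.

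For a smooth solution $v$, the linearized operator is
$$\mathcal L_vz=L_vz+\sum_j\big(A_j'(v)z\big)\partial_jv-f'(v)z.$$
For small $z$ we have
$$L_{v+z}(v+z)-f(v+z)=\mathcal L_vz+\mathcal R(v,z),\tag{4.1}$$
where
$$\begin{aligned}\mathcal R(v,z)={}&\sum_j\big(A_j(v+z)-A_j(v)\big)\partial_jz+\sum_j\big(A_j(v+z)-A_j(v)-A_j'(v)z\big)\partial_jv\\&-\big(f(v+z)-f(v)-f'(v)z\big).\end{aligned}$$

Given $v_0\in\mathcal B\cap H^\infty$ and $w\in H^\infty$, put
$$v=\Phi_I(v_0),\qquad v^n=\Phi_I(v_0+w/n)$$
for large $n$. By (F2), $\|v^n\|_k=O(1)$ for every $k$. Let $U(t,t')$ and $U_n(t,t')$ be the solution operators, from time $t'$ to time $t$, of $\mathcal L_vz=0$ and $\mathcal L_{v^n}z=0$. We extend them complex-linearly.

**Lemma 6.** *For $t,t'\in I$ and integers $k\ge1$,*
$$\|U_n(t,t')g\|_0\le C\|g\|_0,\qquad\|U_n(t,t')g\|_k\le C_k\|g\|_k+O(1)\|g\|_{k-1}.\tag{4.2}$$
*The same bounds hold for $U$. Moreover, with $\dot v(t)=U(t,0)w$,*
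$$v^n=v+\dot v/n+O(n^{-2})\quad\text{in }C(I;H^k)\text{ for every }k.\tag{4.3}$$

*Proof.* The first derivatives of $v^n$ are bounded by a uniform constant, since $\mathcal B$ is controlled and $s>d/2+1$. So the $L^2$ bound follows from (F3) and Gronwall's inequality.

Next differentiate $\mathcal L_{v^n}z=0$ up to $k$ times. In the resulting expression for $L_{v^n}\partial^\nu z$, $|\nu|\le k$, the derivatives of $z$ of order $k$ have coefficients involving only $v^n$ and $\nabla v^n$. These coefficients are uniformly bounded. All other terms contain at most $k-1$ derivatives of $z$ and have $O(1)$ coefficients. Now (F3), Gronwall's inequality and induction on $k$ give (4.2).

For (4.3), note that
$$L_v(v^n-v)=f(v^n)-f(v)-\sum_j\big(A_j(v^n)-A_j(v)\big)\partial_jv^n.$$
For an integer $k>d/2$, the right side has $H^k$ norm $O(\|(v^n-v)(t)\|_k)$ at each time $t$. The same energy argument gives $\|v^n-v\|_k=O(1/n)$ for every $k$. By (4.1),
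$$\mathcal L_v(v^n-v-\dot v/n)=-\mathcal R(v,v^n-v)=O(n^{-2})$$
in every $C(I;H^k)$. The initial value is zero, so Duhamel's formula gives (4.3). ∎

Let $m=\lceil s\rceil$. A *packet* is a sequence of real-valued functions $h_n\in H^\infty$ such that
$$\limsup_n n^{-k}\|h_n\|_k\le1\qquad(k=0,1,\dots,m).$$
For $v_0\in\mathcal B\cap H^\infty$ and $t\in I$, define
$$\Gamma(v_0,t)=\sup\ \limsup_{n\to\infty}\ n^{-1}\big\|\big(U_n(t,0)-U(t,0)\big)h_n\big\|_1.$$
The supremum is over all $w\in H^\infty$ and all packets.

**Proposition 7.** *Let $v_0\in H^\infty$, $B(v_0,2r)\subset\mathcal B$ and $\Gamma(v_0,t)>\kappa>0$. Then there are $w\in H^\infty$ and, for infinitely many $n$, data $a_n$ and $b_n=a_n+w/n$ in $H^\infty\cap B(v_0,2r)$ such that*
$$\|\Phi_t(b_n)-\Phi_t(a_n)\|_s\ge c\kappa^sr,\qquad\liminf_n n^{s-\sigma}\|\Phi_t(b_n)-\Phi_t(a_n)\|_\sigma>0\quad(s-1<\sigma<s).$$
*The constant $c>0$ is uniform.*

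*Proof.* Choose $w$ and a packet for which the limsup defining $\Gamma$ exceeds $\kappa$. Put
$$a_n=v_0+rn^{-s}h_n,\qquad b_n=a_n+w/n.$$
By (2.1), $\limsup\|n^{-s}h_n\|_s\le1$. So $a_n,b_n\in B(v_0,2r)$ for large $n$.

*The nonlinear error.* Put
$$z=rn^{-s}U_n(\cdot,0)h_n,\qquad V=v^n+z,\qquad\tilde u=\Phi_I(b_n),\qquad\mathcal E=\tilde u-V.$$
By (4.2) and (2.1), $\|z\|_\sigma=O(n^{\sigma-s})$ for $0\le\sigma\le m$. Taking $d/2<\sigma<s-1$ gives $\|z\|_{L^\infty}=o(1/n)$. Taking $\sigma=s$ gives $\|\nabla V\|_{L^\infty}=O(1)$. In particular,
$$\|\mathcal R(v^n,z)\|_0=O\big(\|z\|_{L^\infty}\|z\|_1\big)=o(n^{-s}).$$
We have $\mathcal E(0)=0$ and, by (4.1),
$$L_{\tilde u}\mathcal E=f(\tilde u)-f(V)-\sum_j\big(A_j(\tilde u)-A_j(V)\big)\partial_jV-\mathcal R(v^n,z).$$
For large $n$, the functions $\tilde u$ and $V$ take values in a fixed compact subset of $G$, on which $f$ and the $A_j$ are Lipschitz. Thus (F3) and Gronwall's inequality give $\|\mathcal E\|_0=o(n^{-s})$.

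Since $b_n\in\mathcal B$, we also have $\|\mathcal E\|_s=O(1)$. Then (2.1) gives $\|\mathcal E\|_1=o(n^{1-s})$. The same argument applies with $(b_n,v^n,U_n)$ replaced by $(a_n,v,U)$.

*The lower bound.* Put $\Delta_n=\Phi_t(b_n)-\Phi_t(a_n)-(v^n-v)(t)$. We have shown that, for $k=0,1$,
$$\big\|\Delta_n-rn^{-s}\big(U_n(t,0)-U(t,0)\big)h_n\big\|_k=o(n^{k-s}).$$
Hence, for infinitely many $n$,
$$\|\Delta_n\|_0\le Crn^{-s},\qquad\|\Delta_n\|_1\ge\kappa rn^{1-s},\qquad\|\Delta_n\|_s=O(1).$$
For $1\le\sigma\le s$, (2.1) gives
$$\|\Delta_n\|_\sigma\ge\|\Delta_n\|_1^\sigma\,\|\Delta_n\|_0^{1-\sigma}\ge C^{1-\sigma}\kappa^\sigma r\,n^{\sigma-s}.$$
For $0\le\sigma<1$, use $\|\Delta_n\|_1\le\|\Delta_n\|_\sigma^\theta\|\Delta_n\|_s^{1-\theta}$ with $\theta=(s-1)/(s-\sigma)$. This again gives $\liminf n^{s-\sigma}\|\Delta_n\|_\sigma>0$.

Finally, $\|v^n-v\|_\sigma=O(1/n)=o(n^{\sigma-s})$ for $\sigma>s-1$. Both claims follow. ∎

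We will use the following consequence. Suppose $u_0\in\mathcal B$ and there is $\kappa>0$ such that

$(\ast)$ every neighbourhood of $u_0$ contains some $v_0\in\mathcal B\cap H^\infty$ with $\Gamma(v_0,t)>\kappa$.

Then $\Phi_t$ is rough at $u_0$. Indeed, if $B(u_0,r)\subset\mathcal B$, choose such a $v_0$ in $B(u_0,r/2)$ and apply Proposition 7 with $r/4$ in place of $r$. If $(\ast)$ holds with a time $t\in I$ that may depend on the neighbourhood, the same argument shows that $\Phi_I$ is rough at $u_0$.

## 5. Comparison of two nearby times

By symmetrizability, $A(q,\xi)$ is diagonalizable with real eigenvalues. Call a state $q_*\in G$ *active* if there is a unit vector $\xi_*$ such that:

- near $(q_*,\xi_*)$, the matrix $A(q,\xi)$ has a smooth eigenvalue $\lambda(q,\xi)$ of constant multiplicity, with smooth eigenprojection $\Pi(q,\xi)$;
- $\partial_q\lambda(q_*,\xi_*)\ne0$.

The active states form an open set. Differentiating $A\Pi=\lambda\Pi$ and multiplying on the left by $\Pi$ gives, for $\dot q\in\mathbb R^N$,
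$$\Pi A_j\Pi=(\partial_{\xi_j}\lambda)\Pi,\qquad\Pi\,(\partial_qA\cdot\dot q)\,\Pi=(\partial_q\lambda\cdot\dot q)\Pi.\tag{5.1}$$

**Lemma 8.** *Let $u_0\in\mathcal B$ and $t_0\in I$. Suppose the closure of the range of $\Phi_{t_0}(u_0)$ meets $\Sigma$. Then every neighbourhood of $u_0$ contains some $v_0\in\mathcal B\cap H^\infty$ such that $\Phi_{t_0}(v_0)$ takes an active value.*

*Proof.* We first show that every ball $O\subset G$ centred at a point of $\Sigma$ contains an active state. Consider the set of $(q,\xi)\in O\times(\mathbb R^d\setminus0)$ at which some coefficient of the polynomial $p_q(\cdot,\xi)$ has nonzero $q$-gradient. This set is open and nonempty. Choose a point of it where the number of distinct eigenvalues is largest.

No eigenvalue can split near that point, so the multiplicities are locally constant. The Riesz projections $\Pi_l$ and the eigenvalues $\lambda_l=\operatorname{tr}(A\Pi_l)/\operatorname{tr}\Pi_l$ are then smooth there. Some $\partial_q\lambda_l$ is nonzero at the point, since otherwise all coefficients of $p_q(\cdot,\xi)$ would have zero gradient. By homogeneity we may normalize $|\xi|=1$.

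Now let $\mathcal A$ be the open set of functions in $H^s$ that take an active value, and put $g=\Phi_{t_0}(u_0)$. There are $x_0\in X$ and an active state $q_*$ with $|q_*-g(x_0)|$ arbitrarily small. For a fixed smooth bump $\chi$ with $\chi(0)=1$, we have
$$g+(q_*-g(x_0))\chi(\cdot-x_0)\in\mathcal A.$$
So $g\in\overline{\mathcal A}$. By (F1), $u_0$ lies in the closure of the open set $\Phi_{t_0}^{-1}(\mathcal A)$. The density of $H^\infty$ finishes the proof. ∎

**Proposition 9.** *There is a uniform constant $\kappa=\kappa(I,\mathcal B)>0$ with the following property. Let $v_0\in\mathcal B\cap H^\infty$ and $t_0\in I$, and suppose $\Phi_{t_0}(v_0)$ takes an active value. Then there is $\delta>0$ such that*
$$\max\{\Gamma(v_0,t_0),\Gamma(v_0,t_1)\}>\kappa\qquad\text{whenever }t_1\in I,\ 0<|t_1-t_0|<\delta.$$

*Proof.* Let $v=\Phi_I(v_0)$, let $q_*=v(t_0,x_0)$ be active, and take $\xi_*,\lambda,\Pi$ as in the definition. The solution $v$ is smooth in $(t,x)$ on an open time interval containing $I$. Write $\mathcal L=\mathcal L_v$. All amplitudes below are supported in a small coordinate neighbourhood of $x_0$, so the construction is the same on $\mathbb T^d$ and $\mathbb R^d$.

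**Step 1: the phase.** By the method of characteristics, solve
$$\partial_t\phi+\lambda(v,\nabla\phi)=0,\qquad\phi(t_0,x)=\xi_*\cdot(x-x_0)$$
near $(t_0,x_0)$. From now on $\lambda$, its derivatives, and $\Pi$ are evaluated at $(v,\nabla\phi)$. Put
$$Y=\partial_t+\sum_j(\partial_{\xi_j}\lambda)\partial_j.$$

Choose a real $\tilde w\in H^\infty$ with $\partial_q\lambda(q_*,\xi_*)\cdot\tilde w(x_0)=1$, and put
$$\mu_1=\partial_q\lambda\cdot U(t,t_0)\tilde w.$$
Let $\mathcal T$ be the tube formed by the integral curves of $Y$, for $|t-t_0|<\delta$, that pass through a small ball $O$ around $x_0$ at time $t_0$. Take $O$ and $\delta$ so small that
$$|\nabla\phi|\ge\tfrac12,\qquad\tfrac12\le\mu_1\le\tfrac32\qquad\text{on }\mathcal T.\tag{5.2}$$

**Step 2: the amplitude.** Choose $\zeta_0\in C_c^\infty(O;\mathbb R^N)$ with $\Pi\zeta_0=\zeta_0$ at time $t_0$ and $\|\zeta_0\|_0=1$. Solve the linear transport equation
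$$Y\zeta=(Y\Pi)\zeta-\Pi(\mathcal L\Pi)\zeta,\qquad\zeta(t_0)=\zeta_0.$$
Here $\mathcal L\Pi$ is the matrix obtained by applying $\mathcal L$ to the columns of $\Pi$. Extend $\zeta$ by zero outside $\mathcal T$. Decrease $\delta$ so that $\|\zeta(t)\|_0\ge\frac12$ for $|t-t_0|<\delta$.

Differentiating $\Pi^2=\Pi$ gives $\Pi(Y\Pi)\Pi=0$. Hence $\eta=(1-\Pi)\zeta$ satisfies $Y\eta=-\Pi(Y\Pi)\eta$. It vanishes at $t_0$, so $\Pi\zeta=\zeta$ throughout. By (5.1),
$$\Pi\mathcal L\zeta=\Pi\mathcal L(\Pi\zeta)=\Pi Y\zeta+\Pi(\mathcal L\Pi)\zeta=\Pi(Y\Pi)\Pi\zeta=0.\tag{5.3}$$

Put $g_n=e^{in\xi_*\cdot(x-x_0)}\zeta_0$. Then $n^{-k}\|g_n\|_k\to1$ for every integer $k\ge0$.

**Step 3: the phase shift.** Fix $t_1\in I$ with $0<|t_1-t_0|<\delta$, and take
$$w=\frac{\pi}{t_1-t_0}\,U(0,t_0)\tilde w.$$
This choice determines $v^n$, $U_n$ and $\dot v$. Put
$$Q=\sum_j(\partial_j\phi)\,A_j'(v)\dot v,\qquad\mu=\partial_q\lambda\cdot\dot v=\frac{\pi\mu_1}{t_1-t_0}.$$
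By (5.1), $\Pi Q\Pi=\mu\Pi$.

Define $\theta$ on $\mathcal T$ by $Y\theta=-\mu$ and $\theta(t_0)=0$. By (5.2), $\theta(t_1,x)\in[-3\pi/2,-\pi/2]$. Thus
$$|e^{i\theta(t_1,x)}-1|\ge1\qquad\text{for }(t_1,x)\in\mathcal T.\tag{5.4}$$

We claim that
$$\big\|U_n(t_1,t_0)g_n-(e^{in\phi}e^{i\theta}\zeta)(t_1)\big\|_1=O(1),\qquad\big\|U(t_1,t_0)g_n-(e^{in\phi}\zeta)(t_1)\big\|_1=O(1).\tag{5.5}$$

Put $\tilde\zeta=e^{i\theta}\zeta$ and $y=(\mathcal L+iQ)\tilde\zeta$. By (5.1) and (5.3),
$$\Pi y=i(Y\theta+\mu)\tilde\zeta=0.$$
Let $\mathcal M=A(v,\nabla\phi)-\lambda$. The matrix $\mathcal M+\Pi$ is smooth and invertible, and $\Pi(\mathcal M+\Pi)=\Pi$. So the corrector $\zeta_1=i(\mathcal M+\Pi)^{-1}y$ satisfies $\Pi\zeta_1=0$ and $i\mathcal M\zeta_1=-y$.

By (4.3),
$$\mathcal L_{v^n}=\mathcal L+\frac1n\sum_j\big(A_j'(v)\dot v\big)\partial_j+\sum_jO(n^{-2})\partial_j+O(n^{-1}),$$
where the bounds on the remainder coefficients also hold for their $x$-derivatives. For $z_n=e^{in\phi}(\tilde\zeta+\zeta_1/n)$ we obtain, between the times $t_0$ and $t_1$,
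$$\mathcal L_{v^n}z_n=e^{in\phi}\big(in\mathcal M\tilde\zeta+i\mathcal M\zeta_1+y+O(n^{-1})\big)=e^{in\phi}\,O(n^{-1}).$$
The last remainder has fixed compact support and is $O(n^{-1})$ in $C^1_x$. Hence $\|\mathcal L_{v^n}z_n\|_1=O(1)$. Also $\|e^{in\phi}\zeta_1/n\|_1=O(1)$.

Duhamel's formula and (4.2) give the first estimate in (5.5). The second is the same computation with $w=0$, for which $Q=0$ and $\theta=0$.

From (5.5), (5.4) and (5.2),
$$\lim_n n^{-1}\big\|\big(U_n(t_1,t_0)-U(t_1,t_0)\big)g_n\big\|_1=\big\|\big(|\nabla\phi|\,(e^{i\theta}-1)\zeta\big)(t_1)\big\|_0\ge\tfrac14.\tag{5.6}$$

**Step 4: return to time zero.** Put
$$h_n=U(0,t_0)g_n,\qquad D_n(t)=\big(U_n(t,0)-U(t,0)\big)h_n.$$
By (4.2), $\limsup n^{-k}\|h_n\|_k\le C$ for $0\le k\le m$, with $C$ uniform. So the real and imaginary parts of $h_n/C$ are packets. Therefore
$$\limsup_n n^{-1}\|D_n(t)\|_1\le2C\,\Gamma(v_0,t)\qquad(t\in I).$$
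The composition law for the solution operators gives
$$\big(U_n(t_1,t_0)-U(t_1,t_0)\big)g_n=D_n(t_1)-U_n(t_1,t_0)D_n(t_0).$$
Apply (4.2) with $k=1$ to the last term. Since $\|D_n(t_0)\|_0=O(1)$, the lower-order term disappears after division by $n$. With (5.6) we obtain
$$\tfrac14\le2C\,\Gamma(v_0,t_1)+2CC_1\,\Gamma(v_0,t_0).$$
The proposition follows with $\kappa=1/(16C(1+C_1))$. ∎

## 6. Proofs of the remaining statements

### Theorem 1(b)

Let $\mathcal B$ be a controlled neighbourhood of $u_0$. Since $u\in C(I;L^\infty)$ and $I$ is compact, $K$ is the union over $t\in I$ of the closures of $u(t,X)$. So the closure of $u(t_0,X)$ meets $\Sigma$ for some $t_0\in I$.

By Lemma 8 and Proposition 9, every neighbourhood of $u_0$ contains some $v_0\in\mathcal B\cap H^\infty$ with $\Gamma(v_0,t)>\kappa(I,\mathcal B)$ for some $t\in I$. By the remark following $(\ast)$, $\Phi_I$ is rough at $u_0$. ∎

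### Theorem 2(a)

Fix a countable base of nonempty open sets of $H^s$. Consider the countably many triples $(I,\mathcal B,\mathcal B')$ in which $I$ has rational endpoints, $\mathcal B'\subset\mathcal B$ are members of the base, and $\mathcal B$ is controlled on $I$. For each triple put
$$T(I,\mathcal B,\mathcal B')=\{t\in I:\ \Gamma(v_0,t)\le\kappa(I,\mathcal B)\text{ for all }v_0\in\mathcal B'\cap H^\infty\}.$$

Let $t_0$ belong to this set. Since $\Sigma=G$, Lemma 8 gives $v_0\in\mathcal B'\cap H^\infty$ such that $\Phi_{t_0}(v_0)$ takes an active value. By Proposition 9, $\Gamma(v_0,t_1)>\kappa(I,\mathcal B)$ for all $t_1\in I\setminus\{t_0\}$ near $t_0$. So every point of the set is isolated, and the set is countable. The union $T_*$ of all these sets is countable too.

Now let $t\notin T_*$, $t\ne0$, and $u_0\in\mathcal D_t$. The lifespan of $u_0$ is open, so there is an interval $I\ni0,t$ with rational endpoints and $u_0\in\mathcal D_I$. Choose a member $\mathcal B\ni u_0$ of the base that is controlled on $I$.

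Every neighbourhood of $u_0$ contains a member $\mathcal B'\subset\mathcal B$ of the base, and $t\notin T(I,\mathcal B,\mathcal B')$. This is $(\ast)$ with $\kappa=\kappa(I,\mathcal B)$. So $\Phi_t$ is rough at $u_0$. ∎

### Theorem 2(b)

For $\beta>0$, put $(\mathsf D_\beta g)(x)=g(\beta x)$. This is an automorphism of every $H^\sigma(\mathbb R^d)$. When $f=0$,
$$\Phi_{t/\beta}\circ\mathsf D_\beta=\mathsf D_\beta\circ\Phi_t.$$
Hence $\Phi_t$ is rough at $u_0$ if and only if $\Phi_{t/\beta}$ is rough at $\mathsf D_\beta u_0$. The set of exceptional times is thus invariant under all positive dilations. It is countable and does not contain $0$, so it is empty. ∎

### Theorem 2(c)

Let $t\ne0$ and $u_0\in\mathcal D_t$. Let $I$ be the interval between $0$ and $t$, and let $\mathcal B$ be a controlled neighbourhood of $u_0$. Take any $v_0\in\mathcal B\cap H^\infty$ and the constant function $w=\pi\mathbf e/t$. Galilean invariance gives
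$$v^n(t',x)=v\Big(t',\,x_1-\frac{\pi t'}{nt},\,x_2,\dots,x_d\Big)+\frac wn.$$
The same translation carries solutions of $\mathcal L_vz=0$ to solutions of $\mathcal L_{v^n}z=0$. So $U_n(t,0)$ is $U(t,0)$ followed by translation by $\pi/n$ in $x_1$.

Let $g_n=\cos(nx_1)\,\mathbf b$, where $\mathbf b\in\mathbb R^N$ is chosen so that $\|g_n\|_0=1$. Put $h_n=U(0,t)g_n$. By (4.2), $h_n/C$ is a packet for a uniform $C$. Moreover,
$$\big(U_n(t,0)-U(t,0)\big)h_n=-2g_n.$$
Thus $\Gamma(v_0,t)\ge2/C$, and $(\ast)$ holds with $\kappa=1/C$. ∎

### Theorem 2(d)

On $\mathbb R$ or $\mathbb T$, consider the cold plasma system, whose isochronous oscillations go back to Dawson [4]:
$$V_t+VV_x=-E,\qquad E_t+VE_x=V.$$
It is symmetric, with speed $V$, so $\Sigma=G=\mathbb R^2$. Along the characteristic starting at $y$,
$$V=V_0(y)\cos t-E_0(y)\sin t,\qquad E=E_0(y)\cos t+V_0(y)\sin t,$$
$$x=y+V_0(y)\sin t+E_0(y)(\cos t-1).$$

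If $\|V_0'\|_{L^\infty}+2\|E_0'\|_{L^\infty}<1$, then $\partial x/\partial y$ has a positive lower bound for all $t$. So the solution and its gradient stay bounded, and the solution is global by (F2). By the formulas above it is $2\pi$-periodic in time.

Hence $\Phi_{2\pi k}$ is the identity near $0$ in $H^s$. Every time $2\pi k$, $k\in\mathbb Z\setminus\{0\}$, is exceptional. ∎

### Corollary 3

System (1.2) is symmetrized on $G=\{\rho>0,\ h>0\}$ by
$$S=\operatorname{diag}\Big(\frac h\rho,\ \rho\,\mathrm{Id}_d,\ \frac{\rho}{(\gamma-1)h}\Big).$$
We have $\operatorname{tr}A(q,\xi)=(d+2)\,\mathbf u\cdot\xi$, so $\Sigma=G$. Also $f=0$, and the system is Galilean invariant with $\mathbf e$ the unit vector of the first velocity component. Apply Theorem 2(b) on $\mathbb R^d$ and Theorem 2(c) on $\mathbb T^d$. ∎

The same proof applies to isentropic gas dynamics, to any smooth equation of state with positive sound speed, and to the shallow water equations with flat bottom. We do not decide whether exceptional times can occur on $\mathbb T^d$ when $f=0$ and there is no Galilean symmetry. Theorem 1 does not depend on this question.
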